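\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bV}{{\bf V}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\conc}{{}^\frown\!}

\begin{document}

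\title{Which filters have a dense completely Baire subspace?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer two questions of Kunen, Medini and Zdomskyy about filters on
$\omega$ viewed as subspaces of the Cantor space. If $\gb=\gd$, then some
non-meager filter has no dense completely Baire subspace, and under CH there
is such an ultrafilter. We also show that ZFC does not decide whether every
filter with a dense completely Baire subspace includes a non-meager
P--filter.
\end{abstract}

\maketitle

\section{Introduction}
A filter on $\omega$ is a subspace of the Cantor space, and much of its
combinatorics can be read from its topology. Marciszewski \cite{Ma98} proved
that a filter is {\em completely Baire\/} (all its closed subspaces are
Baire) exactly when it is a non-meager P--filter. Hern\'andez-Guti\'errez and
Hru\v{s}\'ak \cite{HH13} showed that these filters are countable dense
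homogeneous. Kunen, Medini and Zdomskyy \cite{KMZ15} proved the converse and
gave several other characterizations; for recent developments see Medini
\cite{Me26}.

A filter which is not completely Baire may still have a {\em dense\/}
completely Baire subspace, and then it has $\gc$ types of countable dense
subsets \cite[\S 4]{KMZ15}. Any non-meager P--subfilter is such a subspace.
Under ${\mathfrak u}<{\mathfrak g}$ every non-meager filter has a non-meager
P--subfilter \cite[\S 5]{KMZ15}, whereas under $\diamondsuit$ some
ultrafilter has none \cite[\S 8]{KMZ15}. (Related results on towers in
filters are in \cite{BFV18}.) A completely Baire subspace need not be closed
under intersections or under finite changes, so the last example does not by
itself exclude such subspaces. This led to the following two questions,
\cite[Questions 3 and 4]{KMZ15}.
\begin{enumerate}
\item[(A)] Does ZFC prove that every non-meager filter has a dense completely
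Baire subspace?
\item[(B)] For a filter, is having a dense completely Baire subspace
equivalent to having a non-meager P--subfilter?
\end{enumerate}

Here we settle both. In Section 2 we associate with a dense completely Baire
space a family of subsets of $\omega$, which we call {\em full}, and we prove
that this family is countably closed and has members with prescribed gaps.
From this we get a negative answer to (A) whenever $\gb=\gd$ (Theorem
\ref{scale}). In Section 3 we assemble full sets into a P--filter. This gives
a positive answer to (B) if $\gd=\aleph_1$ or if Martin's Axiom holds
(Theorem \ref{positive}), and it follows that under CH even an ultrafilter may
fail to have a dense completely Baire subspace (Corollary \ref{ultra}).

The last section shows that (B) has a negative answer after $\aleph_2$ random
reals are added to a model of $\gb=\gc=\aleph_2$ (Theorem \ref{random}). Thus
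(B) is independent of ZFC. Our results do not decide whether non-meager
P--filters exist in ZFC, which is the well known problem of Just, Mathias,
Prikry and Simon \cite{JMPS90}.

\subsection{Notation}
We refer to Blass \cite{Bl10} for the cardinals $\gt\leq\gb\leq\gd\leq\gc$,
${\mathfrak u}$ and ${\mathfrak g}$, and to Bartoszy\'nski and Judah
\cite{BJ95} for forcing. The following conventions are used throughout.

\begin{enumerate}
\item ``Almost all'' means ``all but finitely many'', and $x\subseteq^* y$
means that $x\setminus y$ is finite. A natural number is the set of its
predecessors.

\item We identify $\cP(\omega)$ with the Cantor space $2^\omega$, and $\cl$
is the closure in that space. A space is {\em crowded\/} if it is nonempty and
has no isolated points.

\item A {\em filter\/} is a proper filter on $\omega$ containing all cofinite
sets. Every filter is dense in $2^\omega$, so a subset of a filter is dense in
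it if and only if it is dense in $2^\omega$. A filter $\cF$ is a {\em
P--filter\/} if any countably many members of $\cF$ have a
$\subseteq^*$--lower bound in $\cF$.

\item A {\em partition\/} is a partition of $\omega$ into finite intervals. A
partition $\Pi$ {\em dominates\/} $\Pi'$ if almost every interval of $\Pi$
includes an interval of $\Pi'$. The bounding and dominating numbers of this
relation are $\gb$ and $\gd$ (see \cite[\S 2]{Bl10}).

\item For finite sequences, $\sigma\trianglelefteq\tau$ means that $\sigma$
is an initial segment of $\tau$, and $|\sigma|$ is the length of $\sigma$.
\end{enumerate}

\subsection{Background on completely Baire filters}
We will use three classical results.

\begin{theorem}[Hurewicz \cite{Hu28}]
\label{hurewicz}
A separable metrizable space is completely Baire if and only if none of its
countable crowded subsets is closed.
\end{theorem}

\begin{theorem}[Talagrand {\cite[Th\'eor\`eme 21]{Ta80}}]
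\label{talagrand}
A filter $\cF$ is non-meager if and only if for every partition $\Pi$ some
member of $\cF$ is disjoint from infinitely many intervals of $\Pi$.
\end{theorem}

In particular, no infinite set is almost included in all members of a
non-meager filter.

\begin{theorem}[Marciszewski {\cite[Theorem 1.2]{Ma98}}]
\label{marciszewski}
A filter is completely Baire if and only if it is a non-meager P--filter.
\end{theorem}

\section{Full sets and a filter built on a scale}
In this section we extract from a dense completely Baire space the
combinatorial information needed for question (A). Until the end of the proof
of \ref{gaps}, $D$ is a dense completely Baire subspace of $2^\omega$ all of
whose members are infinite.

\begin{definition}
\label{full}
\begin{enumerate}
\item A {\em pattern\/} is a pair $(s,\ell)$ with $s\subseteq\ell<\omega$. We
fix a list $\langle (s_j,\ell_j):j<\omega\rangle$ of all patterns.
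\item For a pattern $(s,\ell)$ and $T\subseteq\omega$ we consider the compact
set
\[K(s,\ell,T)=\{x\subseteq\omega: x\cap\ell=s\ \mbox{ and }\
x\setminus\ell\subseteq T\}.\]
\item A set $T\subseteq\omega$ is {\em full\/} (for $D$) if $D\cap
K(s,\ell,T)\neq\emptyset$ for every pattern $(s,\ell)$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{basic}
\begin{enumerate}
\item The set $\omega$ is full. If $T$ is full and $T\subseteq^* T'$, then
$T'$ is full.
\item If $T$ is full, then $D\cap K(s,\ell,T)$ is dense in $K(s,\ell,T)$.
\item A filter which includes $D$ contains all full sets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad The first statement says that $D$ is dense. If $m\geq\ell$ and
$T\setminus m\subseteq T'$, then $K(s,m,T)\subseteq K(s,\ell,T')$.

\noindent (2)\quad If $y\in K(s,\ell,T)$ and $m\geq\ell$, then $K(y\cap
m,m,T)\subseteq K(s,\ell,T)$.

\noindent (3)\quad Use the pattern $(\emptyset,0)$.
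\end{proof}

The next lemma plays the role of Marciszewski's observation that a completely
Baire filter is a P--filter. Its proof uses the familiar tree of convergent
sequences which goes back to Hurewicz.

\begin{lemma}
\label{closed}
If the sets $T_n$ are full and $T_{n+1}\subseteq^* T_n$ for $n<\omega$, then
there is a full set $T$ such that $T\subseteq^* T_n$ for all $n$.
\end{lemma}

\begin{proof}
By \ref{basic}(1) we may assume that $T_{n+1}\subseteq T_n$.

\begin{claim}
\label{point}
For every $j<\omega$ there is $y\in D\cap K(s_j,\ell_j,T_j)$ such that
$y\subseteq^* T_n$ for all $n$.
\end{claim}

\begin{proof}[Proof of the Claim]
We define a tree of finite sequences $\sigma$, together with points
$x_\sigma\in D$ and integers $\ell(\sigma)$. Put
$\ell(\langle\rangle)=\ell_j$ and choose $x_{\langle\rangle}\in D\cap
K(s_j,\ell_j,T_j)$. The immediate successors of a node $\sigma$ are the
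sequences $\sigma\conc\langle m\rangle$ with $m\in
x_\sigma\setminus\ell(\sigma)$; there are infinitely many of them. For each
such $m$ put $\ell(\sigma\conc\langle m\rangle)=m+1$ and choose
\[x_{\sigma\conc\langle m\rangle}\in D\cap
K\big(x_\sigma\cap m,\,m+1,\,T_{j+|\sigma|+1}\big).\]
Let $Q_\sigma=\{x_\tau:\sigma\trianglelefteq\tau\}$. All members of $Q_\sigma$
agree with $x_\sigma$ below $\ell(\sigma)$, and every member of
$Q_{\sigma\conc\langle m\rangle}$ first differs from $x_\sigma$ at $m$. Hence
$Q=Q_{\langle\rangle}$ is a countable crowded subset of $D$, and by
\ref{hurewicz} there is $y\in (D\cap\cl(Q))\setminus Q$.

Suppose $y\in\cl(Q_\sigma)$ and let $m$ be the first place where $y$ differs
from $x_\sigma$. The members of $Q_\sigma$ which agree with $y$ below $m+1$
also first differ from $x_\sigma$ at $m$. So $\sigma\conc\langle m\rangle$ is
a node and $y\in\cl(Q_{\sigma\conc\langle m\rangle})$. In this way we get a
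branch $\langle\sigma_k:k<\omega\rangle$ with $|\sigma_k|=k$ such that $y$
agrees with $x_{\sigma_k}$ below $\ell(\sigma_k)$. Then $y\cap\ell_j=s_j$, and
for every $k$
\[y\cap\big[\ell(\sigma_k),\ell(\sigma_{k+1})\big)\subseteq
x_{\sigma_k}\setminus\ell(\sigma_k)\subseteq T_{j+k}.\]
Since the numbers $\ell(\sigma_k)$ increase strictly, $y$ is as required.
\end{proof}

For each $j$ let $y_j$ be given by \ref{point} and put
$T=\bigcup_{j<\omega}(y_j\setminus\ell_j)$. Then $y_j\in K(s_j,\ell_j,T)$, so
$T$ is full. Also $T\setminus T_n\subseteq\bigcup_{j<n}(y_j\setminus T_n)$,
which is finite.
\end{proof}

\begin{lemma}
\label{gaps}
If $T$ is full and $J$ is an infinite family of pairwise disjoint finite
intervals, then $T\setminus\bigcup J'$ is full for some infinite
$J'\subseteq J$.
\end{lemma}

\begin{proof}
We choose infinite families $J=J_0\supseteq J_1\supseteq\ldots$, distinct
intervals $I_j\in J_{j+1}$ and points $x_j\in D$. At step $j$ let
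\[K=K\big(s_j,\ell_j,T\setminus\bigcup_{i<j}I_i\big).\]
The set $D\cap K$ is closed in $D$, so it is a Baire space, and by
\ref{basic}(1,2) it is dense in $K$. For each $k$, the points of $K$ disjoint
from at least $k$ members of $J_j$ form an open subset of $K$. This subset is
dense, as it contains all finite sets in $K$. Hence there is $x_j\in D\cap K$
for which
\[J_{j+1}=\{I\in J_j: I\cap x_j=\emptyset\}\]
is infinite. Pick $I_j\in J_{j+1}\setminus\{I_i:i<j\}$.

Let $J'=\{I_j:j<\omega\}$. The set $x_j\setminus\ell_j$ is disjoint from $I_i$
for $i<j$ because $x_j\in K$, and for $i\geq j$ because $I_i\in J_{j+1}$. Thus
$x_j\in K(s_j,\ell_j,T\setminus\bigcup J')$ for every $j$.
\end{proof}

We can now answer (A). Generating a non-meager filter by unions of intervals
taken along a scale is a standard device (compare \cite[\S 9]{Bl10}). The
point is that in the filter below, long gaps can be obtained only at the cost
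of an additional generator.

\begin{theorem}
\label{scale}
If $\gb=\gd$, then there is a non-meager filter with no dense completely Baire
subspace.
\end{theorem}

\begin{proof}
Let $\kappa=\gb=\gd$, a regular uncountable cardinal. Choose partitions
$\Pi_\alpha$ for $\alpha<\kappa$ so that
\begin{enumerate}
\item[(a)] if $\alpha<\beta$, then almost every interval of $\Pi_\beta$
includes two consecutive intervals of $\Pi_\alpha$,
\item[(b)] every partition is dominated by some $\Pi_\alpha$.
\end{enumerate}
Then each infinite set meets almost all intervals of $\Pi_\alpha$, for all
sufficiently large $\alpha$. Let $c_\alpha$ be the union of the even-numbered
intervals of $\Pi_\alpha$. For finite $s\subseteq\kappa$ let
$c_s=\bigcap_{\alpha\in s}c_\alpha$ (the empty intersection being $\omega$).
We note that
\begin{enumerate}
\item[$(*)$] if $X$ meets almost all intervals of $\Pi_\delta$ and
$s\subseteq[\delta,\kappa)$ is finite, then $X\cap c_s$ is infinite.
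\end{enumerate}
Indeed, let $\alpha=\min(s)$. By (a), the set $X\cap c_\alpha$ meets almost
all even-numbered intervals of $\Pi_\alpha$, and hence almost all intervals of
$\Pi_{\alpha+1}$. So $(*)$ follows by induction on $|s|$.

By $(*)$ the sets $c_\alpha$ generate a filter $\cF$. It is non-meager by (b)
and \ref{talagrand}. For $A\in\cF$ let
\[\|A\|=\min\{|s|:c_s\subseteq^* A\}.\]
Clearly $A'\subseteq^* A$ implies $\|A'\|\geq\|A\|$.

\begin{claim}
\label{norm}
For every $A\in\cF$ there is $\delta<\kappa$ such that $\|A'\|>\|A\|$ whenever
$A'\in\cF$ is a subset of $A$ disjoint from infinitely many intervals of
$\Pi_\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Closing off in $\omega$ steps, find $\delta<\kappa$ such that every infinite
set of the form $c_s$ or $c_s\setminus A$, with $s\subseteq\delta$ finite,
meets almost all intervals of $\Pi_\delta$. Let $A'$ be as in the statement,
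and let $c_s\subseteq^* A'$ with $|s|=\|A'\|$. Then $c_s$ misses infinitely
many intervals of $\Pi_\delta$, so $s\nsubseteq\delta$. If
$c_{s\cap\delta}\setminus A$ were infinite, then by $(*)$ so would be
$c_s\setminus A$, which is impossible. Hence
$\|A\|\leq|s\cap\delta|<|s|$.
\end{proof}

Suppose that $D\subseteq\cF$ is dense and completely Baire. All sets full for
$D$ belong to $\cF$. Using \ref{gaps} and \ref{norm}, choose full sets
$\omega=T_0\supseteq T_1\supseteq\ldots$ with $\|T_{n+1}\|>\|T_n\|$. By
\ref{closed} some $T\in\cF$ is almost included in each $T_n$. Then $\|T\|\geq
n$ for all $n$, a contradiction.
\end{proof}

\begin{remark}
If a filter has no dense completely Baire subspace, then all its completely
Baire subspaces are nowhere dense. For suppose that such a subspace $E$ is
dense in $\{x:x\cap\ell=s\}$. Then
\[\{s'\cup(x\setminus\ell):s'\subseteq\ell,\ x\in E,\ x\cap\ell=s\}\]
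is a dense subset of the filter, and it is a finite topological sum of copies
of a clopen subset of $E$.
\end{remark}

\section{From full sets to P--filters}
The intersection of two full sets need not be full. Under suitable assumptions,
however, we can select a large filter consisting of full sets. The recursion
follows the usual constructions of P--points and non-meager P--filters (see
Ketonen \cite{Ke76} and \cite{JMPS90}), with ``full'' in place of
``infinite''.

\begin{theorem}
\label{positive}
Assume $\gt=\gd=\cf([\gd]^{\leq\aleph_0},\subseteq)$; this holds if
$\gd=\aleph_1$, and also if $\gt=\gc$. Then a filter has a dense completely
Baire subspace if and only if it has a non-meager P--subfilter.
\end{theorem}

\begin{proof}
One implication follows from \ref{marciszewski}. For the other, let $D$ be a
dense completely Baire subspace of a filter $\cF$, and let $\kappa=\gt$. Fix a
dominating family of partitions $\langle\Pi_\alpha:\alpha<\kappa\rangle$. As
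$\kappa$ is regular and uncountable, we may also fix countable sets
$a_\alpha\subseteq\alpha$ such that every countable subset of $\kappa$ is
included in some $a_\alpha$. We will choose sets $T_\alpha$ for
$\alpha<\kappa$ so that
\begin{enumerate}
\item[(i)] every finite intersection of the sets $T_\alpha$ is full for $D$,
\item[(ii)] $T_\alpha\subseteq^* T_\beta$ for $\beta\in a_\alpha$,
\item[(iii)] $T_\alpha$ is disjoint from infinitely many intervals of
$\Pi_\alpha$.
\end{enumerate}
These sets generate a subfilter of $\cF$ by (i) and \ref{basic}(3). It is a
P--filter by (ii), and it is non-meager by (iii) and \ref{talagrand}.

At stage $\alpha$ let $\cC$ be the family of finite intersections of the sets
$T_\beta$, $\beta<\alpha$, including $\omega$. Write $\cC=\{C_i:i<\mu\}$ with
$\mu<\kappa$. Choose $A_0\supseteq A_1\supseteq\ldots$ in $\cC$ so that each
$T_\beta$ with $\beta\in a_\alpha$ includes some $A_n$.

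By \ref{closed}, for each $i<\mu$ there is a full set $Y_i$ with
$Y_i\subseteq^* C_i\cap A_n$ for all $n$. Choose $f_i\in\omega^\omega$ with
$Y_i\setminus f_i(n)\subseteq A_n$. Since $\mu<\gb$, some $f\in\omega^\omega$
eventually dominates all $f_i$. Put
\[P=\bigcap_{n<\omega}\big(A_n\cup f(n)\big).\]
Then $P\subseteq^* A_n$ for all $n$. Each of the sets $Y_i\setminus(A_n\cup
f(n))$ is finite, and for fixed $i$ almost all of them are empty. So
$Y_i\subseteq^* P$, and therefore $P\cap C_i$ is full.

Now construct a $\subseteq^*$--decreasing sequence $\langle
J_i:i\leq\mu\rangle$ of infinite subsets of $\Pi_\alpha$ such that $(P\cap
C_i)\setminus\bigcup J_{i+1}$ is full for $i<\mu$. At successor steps use
\ref{gaps}, and at limit steps use $\mu<\gt$. Let
$T_\alpha=P\setminus\bigcup J_\mu$. Clauses (ii) and (iii) are clear. The set
$T_\alpha\cap C_i$ almost includes $(P\cap C_i)\setminus\bigcup J_{i+1}$, so
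it is full, and (i) is preserved.
\end{proof}

\begin{corollary}
\label{ultra}
Under CH there is an ultrafilter with no dense completely Baire subspace.
\end{corollary}

\begin{proof}
Kunen, van Mill and Mills \cite{KMM80} proved that under CH the space
$\omega^*$ of nonprincipal ultrafilters is not covered by its nowhere dense
closed P--sets (see also \cite[\S 5]{DG25}). The ultrafilters extending a
P--filter $\cG$ form a closed P--set. If $\cG$ is non-meager, then this set is
nowhere dense, because no infinite set is almost included in all members of
$\cG$. So some ultrafilter has no non-meager P--subfilter, and \ref{positive}
applies to it.
\end{proof}

\section{Random limit points}
The proof of \ref{positive} needed common gaps for many full sets at once. In
this section we build a space for which random reals prevent this. We start
with the cofinite sets and repeatedly add a limit point to a countable crowded
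set. Each new point copies one old point for a long time, then moves to a
nearby one, and so on, like a branch through a rational perfect set of Miller
\cite{Mi84}. We choose the times of the moves at random.

Let $\mu$ be the probability measure on $\cP(\omega)$ under which the events
``$t\in R$'' are independent and have probabilities $1/(t+2)$. It is atomless,
so the measure algebra $\BB$ of $\cP(\omega)^{\omega_2}$ is the usual forcing
adding $\aleph_2$ random reals. Let $\langle R_\eta:\eta<\omega_2\rangle$ be
the generic sequence. Each $R_\eta$ is infinite and coinfinite. For a set
$S\subseteq\omega_2$ in the ground model $\bV$, let $\BB_S$ be the complete
subalgebra determined by the coordinates in $S$, and let $\bV_S=\bV[\langle
R_\eta:\eta\in S\rangle]$. We need the following standard facts (see Kunen
\cite{Ku84} and \cite[Chapter 3]{BJ95}).
\begin{enumerate}
\item[(R1)] $\BB$ is ccc, and every nice name for a subset of $\omega$ is a
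$\BB_S$--name for some countable $S$.
\item[(R2)] For every name for a member of $\omega^\omega$, some ground model
function is forced to dominate it eventually.
\item[(R3)] The sequence $\langle R_\eta:\eta\notin S\rangle$ is random over
$\bV_S$, that is, it avoids every null Baire set coded in $\bV_S$.
\end{enumerate}

\begin{theorem}
\label{random}
Assume $\gb=\gc=\aleph_2$ in $\bV$. Then in $\bV^{\BB}$ there is a filter
which has a dense completely Baire subspace but no non-meager P--subfilter.
\end{theorem}

\begin{proof}
In $\bV$, fix a list $\langle(e^\xi,\dot{Y}_\xi):\omega\leq\xi<\omega_2\rangle$
of all pairs consisting of a function from $\omega$ to $\omega_2$ and a nice
$\BB$--name for a subset of $\omega$. Allowing repetitions, we arrange that
$e^\xi:\omega\longrightarrow\xi$ and that $\dot{Y}_\xi$ is a $\BB_\xi$--name.
We write $Y_\xi$ for its value.

By recursion on $\xi<\omega_2$, carried out in $\bV$, we define finite sets of
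ordinals $C_\xi(n)$ for $n<\omega$, and $\BB_{\xi+1}$--names for sets
$d_\xi,X_\xi\subseteq\omega$. Let $\langle d_\xi:\xi<\omega\rangle$ list the
cofinite sets, and for $\xi<\omega$ let $C_\xi(n)=X_\xi=\emptyset$.

Suppose $\xi\geq\omega$. With $\chi$ a fixed large regular cardinal, choose
$M_\xi\prec\cH(\chi)$ of size $\aleph_1$ which includes $\xi+1$ and all
earlier $M_\eta$, and which contains $e^\xi$, $\dot{Y}_\xi$ and the
construction up to $\xi$. Let $N_\xi$ be the set of values of the
$\BB_\xi$--names in $M_\xi$. Then $N_\xi$ is an elementary submodel of
$\cH(\chi)^{\bV_\xi}$, and it contains $Y_\xi$ and $\langle
d_\eta,X_\eta,C_\eta:\eta<\xi\rangle$. The models $N_\xi$ increase with $\xi$,
and every subset of $\omega$ in the final extension will belong to one of
them.

Since $\gb>\aleph_1$, there is in $\bV$ a sequence
$0=m^\xi_0<m^\xi_1<\ldots$ such that every $h\in M_\xi\cap\omega^\omega$
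satisfies $h(m^\xi_t)<m^\xi_{t+1}$ for almost all $t$. We omit the superscript
$\xi$ when it is understood, and we put $m_{-1}=0$. By (R2) and elementarity,
\begin{enumerate}
\item[$(*)_1$] if $h\in N_\xi\cap\omega^\omega$, then $h(m_t)<m_{t+1}$ for
almost all $t$.
\end{enumerate}
Put $I^\xi_t=[m_t,m_{t+1})$ and
\[X_\xi=\bigcup\{I^\xi_t: t\in R_\xi\mbox{ or }t-1\in R_\xi\}.\]
For $n\in I^\xi_t$ let
\[\varepsilon_\xi(n)=\frac{2}{t+1}\qquad\mbox{and}\qquad
C_\xi(n)=\{\xi\}\cup\bigcup_{k<m_{t-1}}C_{e^\xi(k)}(n).\]
The event ``$n\in X_\xi$'' depends on $R_\xi$ alone, and its probability is at
most $\varepsilon_\xi(n)$.

It remains to define $d_\xi$. Write $q_k=d_{e^\xi(k)}$. Call $\xi$ {\em
active\/} if the points $q_k$ for $k\in Y_\xi$ are pairwise distinct and form
a crowded set. In that case, for $k\in Y_\xi$ and $m<\omega$ let
\[\varphi(k,m)=\min\{k'\in Y_\xi\setminus m: q_{k'}\cap m=q_k\cap m\}.\]
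Then $\varphi\in N_\xi$. By $(*)_1$ there is a least $t^*$ such that
$\min(Y_\xi)<m_{t^*}$ and $\varphi(k,m_t)<m_{t+1}$ whenever $t\geq t^*$ and
$k\in Y_\xi\cap m_t$. Define $k_t=k^\xi_t$ by
\[k_t=\left\{\begin{array}{ll}
\min(Y_\xi)&\mbox{ if }t<t^*,\\
\varphi(k_{t-1},m_t)&\mbox{ if }t\geq t^*\mbox{ and }t\in R_\xi,\\
k_{t-1}&\mbox{ if }t\geq t^*\mbox{ and }t\notin R_\xi.
\end{array}\right.\]
If $\xi$ is not active, let $k_t=0$ for all $t$. In both cases $q_{k_t}$
agrees with $q_{k_{t-1}}$ below $m_t$, so we may put
$d_\xi=\lim_{t}q_{k_t}$. By the construction, for almost all $t$ we have
\begin{enumerate}
\item[$(*)_2$] $d_\xi\cap m_{t+1}=q_{k_t}\cap m_{t+1}$ and $k_t<m_{t+1}$,
\item[$(*)_3$] if $t\notin R_\xi$ then $k_t=k_{t-1}<m_t$, and if $I^\xi_t\cap
X_\xi=\emptyset$ then $k_t=k_{t-2}<m_{t-1}$.
\end{enumerate}
This completes the recursion. Let $D=\{d_\xi:\xi<\omega_2\}$. For finite
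$s\subseteq\omega_2$ let $d_s=\bigcap_{\xi\in s}d_\xi$ (the empty intersection
being $\omega$) and $C_s(n)=\bigcup_{\xi\in s}C_\xi(n)$.

\begin{claim}
\label{weights}
Let $w_\xi(n)=\sum\{\varepsilon_\eta(n):\eta\in C_\xi(n)\}$. Then
$\lim_n w_\xi(n)=0$ for every $\xi<\omega_2$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\xi$; for $\xi<\omega$ the sum is empty. For
$\xi\geq\omega$ let $h(m)$ be the least number such that
\[\sum_{k<m}w_{e^\xi(k)}(n)<\frac{1}{m+1}\qquad\mbox{for all }n\geq h(m).\]
Then $h\in M_\xi$. If $t$ is large and $n\in I^\xi_t$, then $n\geq
m_t>h(m_{t-1})$, so $w_\xi(n)\leq\frac{2}{t+1}+\frac{1}{m_{t-1}+1}$.
\end{proof}

From now on we work in the final extension.

\begin{claim}
\label{cb}
$D$ is dense in $2^\omega$ and completely Baire.
\end{claim}

\begin{proof}[Proof of the Claim]
$D$ is dense because it contains the cofinite sets. Let $Q\subseteq D$ be
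countable and crowded. By the ccc, every countable set of ordinals is covered
by a countable set from $\bV$. So there is an active $\xi$ with $Q=\{q_k:k\in
Y_\xi\}$, in the notation of stage $\xi$. Clearly $d_\xi\in\cl(Q)$, and by
\ref{hurewicz} it is enough to show that $d_\xi\notin Q$.

If $i,k\in Y_\xi\cap m$, then $\varphi(k,m)>i$, so $q_{\varphi(k,m)}\neq q_i$.
Let $h(m)$ be the least number below which all these finitely many pairs
differ. Then $h\in N_\xi$. Given $i\in Y_\xi$, take a sufficiently large $t\in
R_\xi$. We have $k_t=\varphi(k_{t-1},m_t)$ and $i,k_{t-1}<m_t$, so $q_{k_t}$
differs from $q_i$ below $h(m_t)<m_{t+1}$. By $(*)_2$, $d_\xi\neq q_i$.
\end{proof}

\begin{claim}
\label{reduce}
Suppose that $\xi\geq\omega$, $s\subseteq\xi$ is finite, $B\in N_\xi$ is a
subset of $\omega$, and $d_s\cap d_\xi\subseteq^* B$. Then $d_s\cap
d_{e^\xi(k_t)}\subseteq^* B$ for almost all $t\notin R_\xi$.
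\end{claim}

\begin{proof}[Proof of the Claim]
Let $h(m)\geq m$ be least such that $[m,h(m))$ meets $(d_s\cap q_k)\setminus
B$ for every $k<m$ for which this set is infinite. Then $h\in N_\xi$. Suppose
that $t\notin R_\xi$ is large and $(d_s\cap q_{k_t})\setminus B$ is infinite.
By $(*)_1$ and $(*)_3$ this set meets $I^\xi_t$. By $(*)_2$, so does the
finite set $(d_s\cap d_\xi)\setminus B$. This can happen for only finitely
many $t$.
\end{proof}

Every $d_s$ is infinite. Otherwise take a counterexample $s$ with the least
possible maximum. Then $\max(s)\geq\omega$, and \ref{reduce} with
$B=\emptyset$ gives a counterexample with a smaller maximum. Thus $D$
generates a filter $\cF$, and by \ref{cb} it is a dense completely Baire
subspace of $\cF$.
\medskip

Assume that $\cG\subseteq\cF$ is a non-meager P--filter; we will derive a
contradiction. For finite $u\subseteq\omega_2$ and $r<\omega$, say that
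$(u,r)$ {\em covers\/} $\cG$ if
\[\big(\forall B\in\cG\big)\big(\exists s\in[\omega_2]^{\leq r}\big)
\big(d_u\cap d_s\subseteq^* B\big).\]
Some pair $(\emptyset,r)$ covers $\cG$. If not, choose a counterexample in
$\cG$ for each $r$; a $\subseteq^*$--lower bound of these sets cannot belong
to $\cF$. Fix a covering pair $(u,r)$ with $r$ as small as possible. Since
$d_u$ is infinite and $\cG$ is non-meager, $r>0$. For each $\eta<\omega_2$ let
$B_\eta\in\cG$ witness that $(u\cup\{\eta\},r-1)$ does not cover $\cG$.

There is an infinite ordinal $\delta<\omega_2$ such that $u\subseteq\delta$
and
\begin{enumerate}
\item[$(*)_4$] for every countable $a\subseteq\delta$, the model $N_\delta$
contains a set $B\in\cG$ and an infinite set $Z\subseteq\omega$ such that
$B\subseteq^* B_\eta$ and $Z\subseteq^* d_\eta$ for all $\eta\in a$.
\end{enumerate}
Indeed, such sets $B,Z$ exist for each countable $a\subseteq\omega_2$. For
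$\gamma<\omega_2$ there is a cofinal family of at most $\aleph_1$ countable
subsets of $\gamma$, and the sets chosen for its members all lie in a single
$N_{\gamma'}$. Iterate the map $\gamma\mapsto\gamma'$ along an increasing
sequence of length $\omega_1$, and let $\delta$ be the supremum.

By \ref{talagrand} we may fix $A\in\cG$ disjoint from infinitely many of the
intervals $I^\delta_t$. By $(*)_1$ every infinite subset of $\omega$ in
$N_\delta$ meets almost all these intervals. Therefore
\begin{enumerate}
\item[$(*)_5$] $Z\setminus A$ is infinite for every infinite
$Z\subseteq\omega$ in $N_\delta$.
\end{enumerate}
Call a set $S\subseteq\omega_2$ {\em closed\/} if it includes the range of
$e^\xi$ for every $\xi\in S\setminus\omega$. By (R1) there is a countable
closed $S\in\bV$ with $A\in\bV_S$. By $(*)_4$ there is $B\in\cG\cap N_\delta$
such that $B\subseteq^* B_\eta$ for all $\eta\in S\cap\delta$. Put
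\[\cW=\big\{s\in[\omega_2]^{\leq r}:d_u\cap d_s\subseteq^* B\big\}.\]
Claim \ref{reduce} gives:
\begin{enumerate}
\item[$(*)_6$] if $s\in\cW$ and $\xi=\max(s)\geq\delta$, then
$(s\setminus\{\xi\})\cup\{e^\xi(k^\xi_t)\}\in\cW$ for almost all $t\notin
R_\xi$.
\end{enumerate}

\begin{claim}
\label{avoid}
Every member of $\cW$ is disjoint from $S$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise take $s\in\cW$ meeting $S$, with the least possible maximum. Since
$S$ is closed, the replacement described in $(*)_6$ yields a set which still
meets $S$ and has a smaller maximum. Hence $s\subseteq\delta$. But then for
$\eta\in s\cap S$ we have
\[d_{u\cup\{\eta\}}\cap d_{s\setminus\{\eta\}}\subseteq^* B\subseteq^* B_\eta
\qquad\mbox{and}\qquad |s\setminus\{\eta\}|\leq r-1,\]
contrary to the choice of $B_\eta$.
\end{proof}

Since $A\cap B\in\cG$, there is $s^*\in\cW$ with $d_u\cap d_{s^*}\subseteq^*
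A$. Let $S^*$ be a countable closed set including $u\cup s^*$. By $(*)_4$ fix
an infinite $Z\in N_\delta$ such that $Z\subseteq^* d_\eta$ for all $\eta\in
S^*\cap\delta$.

We will show that almost every element of $Z\setminus d_{s^*}$ falls into one
of a few sets $X_\eta$, all of them independent of $A$ and $Z$. For nonempty
finite $s\subseteq\omega_2$ let
\[P(s)=\bigcup\big\{s'\in\cW:s'\subseteq\max(s)+1\big\}\setminus\delta,\]
and let $P(\emptyset)=\emptyset$. By \ref{avoid}, $P(s)$ is disjoint from
$S\cup\delta$. Put
\[L(s)=\big\{n\in Z\setminus d_s:\big(\forall\eta\in C_s(n)\cap P(s)\big)
\big(n\notin X_\eta\big)\big\}.\]

\begin{claim}
\label{explain}
If $s\in\cW$ and $s\subseteq S^*$, then $L(s)$ is finite.
\end{claim}

\begin{proof}[Proof of the Claim]
If $s\subseteq\delta$, then $Z\setminus d_s$ is finite. We continue by
induction on $\xi=\max(s)\geq\delta$. For $k<\omega$ let
\[s(k)=(s\setminus\{\xi\})\cup\{e^\xi(k)\}\subseteq S^*\cap\xi.\]
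Let $h(m)$ be the least number such that $L(s(k))\subseteq h(m)$ for every
$k<m$ for which $L(s(k))$ is finite. The sequence $\langle
L(s(k)):k<\omega\rangle$ is definable from $Z$, $B$, $u$, $r$, $\delta$, $s$,
$e^\xi$ and $\langle d_\eta,X_\eta,C_\eta:\eta<\xi\rangle$. All these
parameters are in $N_\xi$, so $h\in N_\xi$.

Let $t$ be sufficiently large and let $n\in(Z\setminus d_s)\cap I^\xi_t$. We
check that $n\notin L(s)$. If $n\in X_\xi$, this holds because $\xi\in
C_s(n)\cap P(s)$.

So suppose $n\notin X_\xi$. Then $I^\xi_t\cap X_\xi=\emptyset$, so $t\notin
R_\xi$, and $k_t<m_{t-1}$ by $(*)_3$. Let $s'=s(k_t)$. By $(*)_6$ we have
$s'\in\cW$, so $L(s')$ is finite by the inductive hypothesis. Since $n\geq
m_t>h(m_{t-1})$, it follows that $n\notin L(s')$. By $(*)_2$ the sets $d_s$
and $d_{s'}$ agree on $I^\xi_t$, so $n\in Z\setminus d_{s'}$. Therefore $n\in
X_\eta$ for some $\eta\in C_{s'}(n)\cap P(s')$. Now $P(s')\subseteq P(s)$, and
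$C_{s'}(n)\subseteq C_s(n)$ because $k_t<m_{t-1}$. Hence $n\notin L(s)$.
\end{proof}

We have $Z\subseteq^* d_u$ and $d_u\cap d_{s^*}\subseteq^* A$, so $Z\setminus
A\subseteq^* Z\setminus d_{s^*}$. By \ref{explain}, almost every $n\in
Z\setminus A$ satisfies
\begin{enumerate}
\item[$(\circledast)_n$] $n\in X_\eta$ for some $\eta\in
C_{s^*}(n)\setminus(S\cup\delta)$.
\end{enumerate}
The sequence of events $(\circledast)_n$ is coded in $\bV$. They depend only
on the $R_\eta$ with $\eta\notin S\cup\delta$, and the probability of
$(\circledast)_n$ is at most $\sum_{\xi\in s^*}w_\xi(n)$, which tends to $0$
by \ref{weights}. The set $Z\setminus A$ belongs to $\bV_{S\cup\delta}$, and
it is infinite by $(*)_5$. So in $\bV_{S\cup\delta}$ we may choose an infinite
$\Gamma\subseteq Z\setminus A$ over which these probabilities have a finite
sum. By the Borel--Cantelli lemma and (R3), $(\circledast)_n$ holds for only
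finitely many $n\in\Gamma$. This is the desired contradiction.
\end{proof}

Combining \ref{scale} with the theorem of \cite{KMZ15} on ${\mathfrak
u}<{\mathfrak g}$, and \ref{positive} with \ref{random}, we obtain the
following.

\begin{corollary}
If ZFC is consistent, then each of the following statements is independent of
ZFC.
\begin{enumerate}
\item Every non-meager filter has a dense completely Baire subspace.
\item Every filter with a dense completely Baire subspace has a non-meager
P--subfilter.
\end{enumerate}
\end{corollary}

The proof of \ref{random} uses the fact that $\cF$ is generated by $D$, so it
gives no information about the ultrafilters extending $\cF$. Also, that model
satisfies $\gd=\gc$, so it does contain non-meager P--filters. Two questions
therefore remain.

\begin{problem}
\begin{enumerate}
\item Is it consistent that some ultrafilter has a dense completely Baire
subspace but no non-meager P--subfilter?
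\item Does ZFC prove that some filter has a dense completely Baire subspace?
\end{enumerate}
\end{problem}

\end{document}
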